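\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumitem}
\usepackage{hyperref}
\setenumerate[0]{label=(\roman*)}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ho}{\mathsf H}
\DeclareMathOperator{\ho}{\mathsf h}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\St}{\mathsf{St}}
\DeclareMathOperator{\rk}{\mathsf{rk}}
\DeclareMathOperator{\pr}{\mathsf{pr}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\coker}{\mathsf{coker}}
\DeclareMathOperator{\im}{\mathsf{im}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\D}{\mathsf D}
\newcommand{\RG}{R\Gamma}
\newcommand{\reg}{\mathcal O}
\newcommand{\IC}{\mathbb C}
\newcommand{\IK}{\mathbb K}
\newcommand{\IF}{\mathbb F}
\newcommand{\IP}{\mathbb P}
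\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Moduli spaces of bundles on symmetric products of curves]{Moduli Spaces of Bundles on Symmetric Products of Curves and Kronecker Modules on the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
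We determine the scheme structure of the moduli space of stable bundles on the symmetric product $X^{(n)}$ of a curve of genus $g\ge 2$ around the tautological bundles $E^{[n]}$. The answer is given by Kronecker modules for the convolution product on the Jacobian. If $n\ge 3$ and $E$ has cohomology in only one degree, a Zariski neighbourhood of $E^{[n]}$ is an open subscheme of a relative Quot scheme of points. For coprime rank and degree, slope less than $-1$, and $n$ above an explicit bound, the description is global: it covers the whole connected component of the Gieseker moduli space which contains the duals of the tautological bundles. For line bundles $L$ on a non-hyperelliptic curve, we show that the number of irreducible components through $L^{[n]}$ grows at least linearly with $\deg L$. We also decide a smoothness conjecture of Krug for $n=2$.
\end{abstract}

\maketitle

\section{Introduction}

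Let $X$ be a smooth projective curve over $\IC$ of genus $g\ge 2$. A vector bundle $E$ of rank $r$ on $X$ gives rise to a \emph{tautological bundle} $E^{[n]}$ of rank $nr$ on the symmetric product $X^{(n)}$, with fibre $\Ho^0(E_{\mid D})$ at a divisor $D$. These bundles go back to Schwarzenberger \cite{Schw} and Mattuck \cite{Mat}, and they provide stable bundles on varieties of every dimension. Indeed, Krug \cite{Kstab} proved that, for $E$ stable with $\mu(E)\notin[-1,n-1]$, the bundle $E^{[n]}$ is slope stable with respect to $H=\reg(x_0+X^{(n-1)})$, where $x_0\in X$ is a point.

The study of the moduli space $\cM_{X^{(n)}}$ of slope stable bundles at these points was begun in \cite{Kext}. There, Krug computes the tangent spaces, shows that $E\mapsto E^{[n]}$ is a closed embedding for coprime rank and degree, and finds that the points $[E^{[n]}]$ are usually singular. This leaves open which bundles $E^{[n]}$ deforms to, and what the moduli space looks like. The corresponding questions have been answered for Picard sheaves on Jacobians \cite{Kempf,Muk1,Ric} and for many tautological bundles on Hilbert schemes of surfaces \cite{KRZ}. In those cases, every nearby sheaf is of the same kind as the given one. On $X^{(n)}$, most directions in the tangent space are not explained by tautological bundles at all.

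In this paper, we describe the moduli space itself, in terms of the Jacobian $J=\Pic^0(X)$. Let $i\colon X\hookrightarrow J$ and $\alpha\colon X^{(n)}\to J$ be the Abel--Jacobi maps with base point $x_0$. Let $\Phi\colon \D(J)\to \D(X^{(n)})$ be Mukai's transform followed by $\alpha^*$. It turns the convolution product $*$ into the tensor product. For $\Lambda:=i_*\reg_X(nx_0)$, there is a canonical map $\sigma\colon H^{-1}\to \Phi(\Lambda)$. By a \emph{Kronecker module} we mean a triple
\[
 \kappa=(A_1,A_0,u)\quad\text{with}\quad A_1,A_0\in\D(J)\quad\text{and}\quad u\colon A_1*\Lambda\to A_0\,.
\]
Its \emph{Steiner complex} is
\[
 \St(\kappa):=\mathsf{cone}\Bigl(\Phi(A_1)\otimes H^{-1}\xrightarrow{\Phi(u)\circ(\id\otimes\sigma)}\Phi(A_0)\Bigr)\,.
\]
The model for this is the case of genus zero, where Schwarzenberger bundles on $\IP^n$ deform to Steiner bundles, that is, to cokernels of matrices of linear forms; see \cite{DK,AO}. The sheaf $\Lambda$ takes over the role of the space of linear forms.

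We have $E^{[n]}\cong\St(\kappa_E)$ for a Kronecker module $\kappa_E$ with $A_1=E^-:=(-i)_*E(-nx_0)$ and $A_0=\RG(E)\otimes\reg_0$. Here,
\begin{equation}\label{eq:diff}
 E^-*\Lambda\cong R\delta_*\bigl(E(-nx_0)\boxtimes\reg_X(nx_0)\bigr)\quad,\quad \delta\colon X\times X\to J\,,\quad (x,y)\mapsto \reg_X(y-x)\,,
\end{equation}
and $u$ is the restriction to the diagonal, which $\delta$ contracts to the origin.

Let $\cN$ be the moduli space of stable one-dimensional sheaves on $J$. For $k\in\{0,1\}$, let $\cQ^k_m\to\cN$ be the relative Quot scheme whose fibre over $[A]$ parametrises the length $m$ quotients of the cohomology sheaf $\cH^k(A*\Lambda)$. For $k=0$, we only take it over the open set where $\cH^1(A*\Lambda)=0$.

\begin{theorem}\label{thm:local}
Let $n\ge 3$, and let $E$ be a stable bundle with $\mu(E)\notin[-1,n-1]$. If $n=3$, assume that $\Ho^0(E)=0$ or $\Ho^1(E)=0$.
\begin{enumerate}
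\item The map $\kappa\mapsto\St(\kappa)$ identifies an open neighbourhood of $\kappa_E$ in the moduli functor of Kronecker modules with a Zariski open neighbourhood of $[E^{[n]}]$ in $\cM_{X^{(n)}}$.
\item Let the cohomology of $E$ be concentrated in degree $k$, and set $m=\ho^k(E)$. Then a Zariski open neighbourhood of $[E^{[n]}]$ in $\cM_{X^{(n)}}$ is isomorphic, as a scheme, to an open neighbourhood of the point $\cH^k(E^-*\Lambda)\twoheadrightarrow \Ho^k(E)\otimes\reg_0$ in $\cQ^k_m$.
\end{enumerate}
\end{theorem}

So the additional deformations of $E^{[n]}$ come from a Quot scheme of points on the difference surface $X-X\subset J$.

Our second main result is global. Let $\oM_{X^{(n)}}$ be the moduli space of Gieseker semistable sheaves. Consider Kronecker modules in which $A_1$ is a sheaf of length $m$, and $A_0$ is a quotient of $A_1*\Lambda$ of multiplicity $r$ and Euler characteristic $m+nr$. They have a simple notion of stability; see Definition \ref{def:stable}.

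\begin{theorem}\label{thm:global}
Let $r\ge 1$ and $d<-r$ be coprime, set $m=r(g-1)-d$, and let $n\ge 8rm^2$. Then the stable Kronecker modules of type $(m,r)$ have a projective moduli scheme $\cK(m,r)$, and
\[
 \cK(m,r)\to\oM_{X^{(n)}}\quad,\quad \kappa\mapsto \St(\kappa)\otimes H
\]
is an open and closed embedding. Its image consists of slope stable sheaves, and it contains $(E^{[n]})^\vee$ for every stable bundle $E$ of rank $r$ and degree $d$.
\end{theorem}

In particular, every semistable sheaf $F$ in the connected component of $(E^{[n]})^\vee$ is slope stable and has a resolution $0\to\Phi(A_1)\to\Phi(A_0)\otimes H\to F\to 0$ by vector bundles, coming from a unique stable Kronecker module. Dualising the locally free ones, we get all bundles in the connected component of $\cM_{X^{(n)}}$ which contains $E^{[n]}$. This is an analogue of Dr\'ezet's description \cite{Dre} of certain moduli spaces on $\IP^2$ by ordinary Kronecker modules. We do not claim that $\cK(m,r)$ is connected.

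For positive degree, Theorem \ref{thm:local} shows that many components meet along the tautological bundles.

\begin{theorem}\label{thm:components}
Let $X$ be non-hyperelliptic, $n\ge 3$, $d\ge\max\{n,5g-5\}$, and $m=d+1-g$. For every integer $a$ with $0\le a\le\frac12(d-5g+5)$, there is an irreducible component $Z_a$ of $\cM_{X^{(n)}}$ of dimension
\[
 \dim Z_a=2g+(m-a)(a+2)
\]
which contains $[L^{[n]}]$ for all $L\in\Pic^d(X)$. These dimensions are pairwise different, and $\cM_{X^{(n)}}$ is smooth at the general point of each $Z_a$.
\end{theorem}

The case $n=2$ is of a different nature. If $X$ has genus $2$, or is non-hyperelliptic of genus $3$, then $[L^{[2]}]$ is a smooth point for $|\deg L|\gg 0$. In \cite[Sect.\ 5.4]{Kext}, it is proposed as a conjecture that the whole connected component is smooth in these cases. This turns out to be true only in part.

\begin{theorem}\label{thm:n2}
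For $|d|\gg 0$, the connected component of $\cM_{X^{(2)}}$ containing the bundles $L^{[2]}$ with $L\in\Pic^d(X)$ is smooth if and only if $g=2$ and $d$ is odd.
\end{theorem}

In Section \ref{sect:kronecker}, we recover a family of Kronecker modules from its Steiner complex. The general strategy is that of Mukai's work on Picard sheaves \cite{Muk1,Muk2}. Our functor $\Phi$ is not fully faithful for small $n$, but the failure only occurs in cohomological degrees which do not affect deformations. The main work for Theorem \ref{thm:global} is to prove that \emph{every} stable Kronecker module gives a stable sheaf. For this, we write the maps between global sections as matrices of differential operators on the curve. That convolution with infinitesimal subschemes of $J$ produces differential operators is familiar from the Krichever construction; compare \cite{PR}.

\section{Preliminaries}

\subsection{Notation and conventions}

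All schemes are of finite type over $\IC$, and points are closed. We write $Y:=X^{(n)}$ and $\omega:=\omega_X$. The bounded derived category of coherent sheaves on $M$ is $\D(M)$. Functors applied to complexes are derived, and $\cH^k$ denotes cohomology sheaves.

For $M$ smooth and projective, a \emph{family} over a scheme $S$ is a perfect complex $C$ on $M\times S$. Its fibre $C_s$ is the derived restriction to $M\times\{s\}$. If all fibres lie in $\D^{\le k}$, or all lie in $\D^{\ge k}$, then so does $C$. The families whose fibres are sheaves are exactly the $S$-flat coherent sheaves.

The \emph{moduli functor} of a class of objects is the \'etale sheafification of the functor of isomorphism classes of families. The moduli functor of stable sheaves is represented by their moduli space, as follows from \cite[Cor.\ 4.3.5]{HL}. Universal families exist \'etale locally and are unique up to line bundles from the base. Hence, their relative Quot schemes glue, a priori to an algebraic space. This defines $\cQ_m^k$.

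\subsection{Tautological bundles}

Let $\Xi\subset X\times Y$ be the universal divisor and $p\colon X\times Y\to Y$ the projection. We omit pull-backs from $X$ in the notation, so that $E^{[n]}=p_*(E_{\mid\Xi})$. The relative dualising sheaf of the finite flat morphism $\Xi\to Y$ is $\omega(\Xi)_{\mid\Xi}$. Setting $G=E^\vee\otimes\omega$, we get exact triangles
\begin{gather}
 Rp_*E(-\Xi)\to\RG(E)\otimes\reg_Y\to E^{[n]}\,,\label{eq:taut}\\
 \RG(G)\otimes\reg_Y\to Rp_*G(\Xi)\to (E^{[n]})^\vee\,.\label{eq:tautdual}
\end{gather}
For $L\in\Pic(X)$, let $L^{(n)}$ be the descent of $L^{\boxtimes n}$ to $Y$. Then $H=\reg_X(x_0)^{(n)}$. Degrees on $Y$ are taken with respect to $H^{n-1}$, which is the class of the curves $X+D$ with $D\in X^{(n-1)}$. Degrees on $J$ are taken with respect to $[i(X)]=\Theta^{g-1}/(g-1)!$. Then $\deg H=1$, and $\alpha^*$ preserves degrees.

\subsection{Fourier--Mukai transforms}

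Let $\cP$ be the Poincar\'e bundle on $J\times J$, normalised such that $\cP_X:=(i\times\id)^*\cP$ is the universal line bundle on $X\times J$ which is trivial on $\{x_0\}\times J$. The convolution $A*B$ is the push-forward of $A\boxtimes B$ along the addition of $J$. Mukai's transform $A\mapsto\widehat A=R\pr_{1*}(\cP\otimes\pr_2^*A)$ is an equivalence, and $\widehat{A*B}\cong\widehat A\otimes\widehat B$. This also holds over any base; see \cite{Muk1,Muk2}.

The functor $\Phi(A)=\alpha^*\widehat A$ has the kernel $\cP_Y=(\alpha\times\id)^*\cP$, which is the family of the line bundles $b^{(n)}$ for $b\in J$. By the see-saw principle, the pull-back of $\cP_Y$ along $\pm i\colon X\to J$ is $\bigl(\reg(\Xi)\otimes(\reg_X(-nx_0)\boxtimes H^{-1})\bigr)^{\pm1}$. For $E^-=(-i)_*E(-nx_0)$ and $G^+:=i_*G(nx_0)$, this gives
\begin{equation}\label{eq:Phi}
 \Phi(E^-)\cong Rp_*E(-\Xi)\otimes H\quad,\quad \Phi(G^+)\cong Rp_*G(\Xi)\otimes H^{-1}\,.
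\end{equation}
Since $\Lambda=\reg_X^+$, the equation of $\Xi$ defines a non-zero map $\sigma\colon H^{-1}\to\Phi(\Lambda)$.

The functor $\Phi$ has the left adjoint $\Psi(F)=\bigl(R\pr_{J*}(F^\vee\otimes\cP_Y)\bigr)^\vee$. It is the left adjoint of $\alpha^*$ followed by the inverse of Mukai's transform. Hence, the projection formula for the former says that the natural map
\begin{equation}\label{eq:proj}
 \Psi(\Phi(A)\otimes F)\to A*\Psi(F)
\end{equation}
is an isomorphism. All of these constructions make sense for families and commute with base change.

\subsection{Truncation in families}

\begin{lemma}\label{lem:trunc}
Let $C$ be a family over $S$, and let $s\in S$ satisfy $\Hom\bigl(\cH^{k-1}(C_s),\cH^k(C_s)\bigr)=0$. Then, over an open neighbourhood of $s$, the truncation $\tau_{\ge k}C$ is a family with fibre $\tau_{\ge k}(C_s)$ at $s$.
\end{lemma}

\begin{proof}
We may assume that $S$ is affine and that $C$ is a bounded complex of vector bundles. Then $\tau_{\ge k}C=[T\to C^{k+1}\to\cdots]$ with $T=\coker(C^{k-1}\to C^k)$, and we have to show that $T$ is flat near $s$. By the local criterion, openness of flatness, and properness of $M$, it suffices to check this over the Artinian quotients $R$ of $\reg_{S,s}$.

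We prove by induction on the length of $R$ that $T_R$ is flat, and that $\cH^{k-1}(C_R)$ has a finite filtration whose factors are quotients of $\cH^{k-1}(C_s)$. Let $R'\to R$ be a surjection with one-dimensional kernel. The sequence $0\to C_s\to C_{R'}\to C_R\to 0$ gives an exact sequence
\[
 \cH^{k-1}(C_s)\to\cH^{k-1}(C_{R'})\to\cH^{k-1}(C_R)\to T_s\to T_{R'}\,.
\]
The third map has its image in $\cH^k(C_s)\subset T_s$, so it vanishes by the induction hypothesis and our assumption. This gives the filtration for $R'$. It also shows that $T_s\to T_{R'}$ is injective, which implies that $T_{R'}$ is flat.
\end{proof}

\section{Kronecker modules and their Steiner complexes}\label{sect:kronecker}

\subsection{A closer look at the adjoint functor}

\begin{lemma}\label{lem:koszul}
For $j\in\{-1,0,1\}$, the complex $\Psi(H^{-j})$ has cohomology only in the degrees $-n$ and $0$. We have
\[
 \cH^0\Psi(H)=0\quad,\quad\cH^0\Psi(\reg_Y)\cong\reg_0\quad,\quad\cH^0\Psi(H^{-1})\cong\Lambda\,.
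\]
\end{lemma}

\begin{proof}
Let $C_j=R\pr_{J*}\cP_X(jx_0)$. Pulling back to $X^n$, applying the K\"unneth formula, and taking invariants, we get $\Psi(H^{-j})\cong\Sym^n(C_j^\vee)$, the derived symmetric power. Near $b\in J$, the complex $C_j^\vee$ has the form $[\reg^{h^1}\to\reg^{h^0}]$, in degrees $-1$ and $0$, where $h^k=\ho^k(b(jx_0))$. Note that $h^0\le 1$.

If $h^0=0$, the symmetric power is $(\wedge^n\reg^{h^1})[n]$. If $h^0=1$, then $j\ge 0$ and $h^1=g-j$. In this case, the zero scheme of the differential is the scheme of effective divisors of degree $j$. This is the reduced point $0$ for $j=0$, and the smooth curve $i(X)$ for $j=1$. So the entries of the differential form a regular sequence. The symmetric power is the part of their Koszul complex in degrees $\ge -n$, which is exact except in the degrees $-n$ and $0$.

It remains to identify the line bundle $\Sym^n\cH^0(C_1^\vee)$ on $i(X)$. We have $i^*C_1\cong R\pr_{2*}\reg(\Delta)\otimes\reg_X(-x_0)$, where $\Delta\subset X\times X$ is the diagonal. The cohomology sheaves of this complex are locally free, and $\pr_{2*}\reg(\Delta)\cong\reg_X$. Hence, $\cH^0(C_1^\vee)\cong i_*\reg_X(x_0)$.
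\end{proof}

For $A\in\D(J)$, we set $w(A):=\max\{k+\dim\supp\cH^k(A)\mid \cH^k(A)\neq 0\}$. We get the same number if we take the maximum of $k+\dim\supp\tau_{\ge k}A$. By Nakayama's lemma, the support of $\tau_{\ge k}$ commutes with base change, so $w$ is upper semicontinuous in families.

\begin{cor}\label{cor:lefschetz}
Let $A$ be a family on $J$ with $w(A_s)\le n-2$ for all $s$. Then the natural maps
\[
 \Psi\Phi(A)\to A\quad,\quad\Psi(\Phi(A)\otimes H^{-1})\to A*\Lambda\quad,\quad \Psi(\Phi(A)\otimes H)\to 0
\]
induce isomorphisms on cohomology sheaves in degrees $\ge -1$. Hence, for every family $B\in\D^{\ge 0}$ and every $k\le 1$, we have
\begin{gather*}
 \Ext^k(A,B)\cong\Ext^k(\Phi A,\Phi B)\quad,\quad \Ext^k(A*\Lambda,B)\cong\Ext^k(\Phi A\otimes H^{-1},\Phi B)\,,\\
 \Ext^k(\Phi A\otimes H,\Phi B)=0\,.
\end{gather*}
The second isomorphism is $u\mapsto\Phi(u)\circ(\id\otimes\sigma)$. If $w(A_s)\le n-3$ for all $s$, the vanishing also holds for $k=2$.
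\end{cor}

\begin{proof}
The maps $\Psi(\reg_Y)\to\reg_0$ and $\Psi(H^{-1})\to\Lambda$ adjoint to the identity and to $\sigma$ are non-zero. As $\reg_0$ and $\Lambda$ are simple, they are isomorphisms on $\cH^0$ by Lemma \ref{lem:koszul}. By \eqref{eq:proj}, the cone of each of the three maps is therefore of the form $(A*Z)[n+1]$ for some sheaf $Z$ on $J$. The fibres of the addition map on $\supp\cH^k(A_s)\times J$ are isomorphic to $\supp\cH^k(A_s)$, so $A_s*Z\in\D^{\le w(A_s)}$. Thus, the cones lie in $\D^{\le -3}$, and even in $\D^{\le -4}$ under the stronger assumption. The rest follows by adjunction.
\end{proof}

\subsection{Reconstruction in families}

\begin{definition}\label{def:adm}
A Kronecker module $(A_1,A_0,u)$ is \emph{admissible} if
\begin{enumerate}
\item $A_1$ is a sheaf and $A_0\in\D^{\ge 0}(J)$,
\item $w(A_1)\le n-2$ and $w(A_0)\le n-2$,
\item $\Ext^2(\Phi(A_0)\otimes H,\Phi(A_1))=0$.
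\end{enumerate}
\end{definition}

All three conditions are open in families. By Corollary \ref{cor:lefschetz}, the third one follows from the first one if $w(A_0)\le n-3$.

\begin{prop}\label{prop:unique}
Two families $\kappa$ and $\kappa'$ of admissible Kronecker modules over $S$ with $\St(\kappa)\cong\St(\kappa')$ are isomorphic.
\end{prop}

\begin{proof}
Write $M\to B\to\St(\kappa)$ and $M'\to B'\to\St(\kappa')$ for the defining triangles. By Corollary \ref{cor:lefschetz}, we have $\Hom(B,M')=0=\Hom(B,M'[1])$. Hence, every morphism $\St(\kappa)\to\St(\kappa')$ extends uniquely to a morphism of triangles. The same holds with $\kappa$ and $\kappa'$ interchanged. So an isomorphism gives compatible isomorphisms $M\cong M'$ and $B\cong B'$. By the first formula of Corollary \ref{cor:lefschetz}, they come from isomorphisms $A_1\cong A_1'$ and $A_0\cong A_0'$. By the second formula, these are compatible with $u$ and $u'$.
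\end{proof}

\begin{prop}\label{prop:exist}
Let $F$ be a family on $Y$ over $S$, and let $F_s\cong\St(\kappa)$ for a point $s\in S$ and an admissible $\kappa=(A_1,A_0,u)$. Then, over a Zariski open neighbourhood of $s$, the family $F$ is the Steiner complex of a family of admissible Kronecker modules.
\end{prop}

\begin{proof}
We shrink $S$ around $s$ whenever necessary. Set $C=\Psi(F\otimes H)$. There is a triangle
\[
 \Psi(\Phi(A_0)\otimes H)\to C_s\to\Psi\Phi(A_1)[1]\,.
\]
By Corollary \ref{cor:lefschetz}, the first term lies in $\D^{\le -2}$, and the truncation $\tau_{\ge -2}$ of the third term is $A_1[1]$. Hence, $\tau_{\ge -1}C_s\cong A_1[1]$, and $\cH^{-2}(C_s)$ is a quotient of $\cH^{-2}\Psi(\Phi(A_0)\otimes H)$. Furthermore,
\[
 \Hom\bigl(\cH^{-2}\Psi(\Phi(A_0)\otimes H),A_1\bigr)\cong\Ext^2(\Phi(A_0)\otimes H,\Phi(A_1))=0\,.
\]
So Lemma \ref{lem:trunc} gives $\tau_{\ge -1}C\cong\cA_1[1]$ for a flat family of sheaves $\cA_1$ with fibre $A_1$. By adjunction, the truncation map yields $F\to\Phi(\cA_1)\otimes H^{-1}[1]$. At $s$, this is the connecting map of the triangle defining $\St(\kappa)$. We complete it to a triangle
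\[
 \Phi(\cA_1)\otimes H^{-1}\to\cB\to F\quad\text{with}\quad \cB_s\cong\Phi(A_0)\,.
\]

Again by Corollary \ref{cor:lefschetz}, we have $\cH^{-1}\Psi(\cB_s)=0$ and $\tau_{\ge0}\Psi(\cB_s)\cong A_0$. By Lemma \ref{lem:trunc}, the complex $\cA_0:=\tau_{\ge 0}\Psi(\cB)$ is a family with fibre $A_0$. The adjoint $\cB\to\Phi(\cA_0)$ of the truncation map is an isomorphism at $s$, hence over a neighbourhood of $s$. The conditions of Definition \ref{def:adm} hold for all fibres of $\cA_1$ and $\cA_0$ near $s$. So, by Corollary \ref{cor:lefschetz}, the map $\Phi(\cA_1)\otimes H^{-1}\to\Phi(\cA_0)$ comes from a map $\cA_1*\Lambda\to\cA_0$.
\end{proof}

\begin{theorem}\label{thm:open}
Let $\cK$ be the moduli functor of admissible Kronecker modules whose Steiner complex is a slope stable torsion free sheaf. Then $\St\colon\cK\to\oM_Y$ is an open embedding.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:exist} to \'etale local universal families. We see that the slope stable sheaves of the form $\St(\kappa)$, with $\kappa$ admissible, are the points of an open subscheme $\cM'\subset\oM_Y$. On isomorphism classes of families, $\St$ is injective by Proposition \ref{prop:unique}. By Proposition \ref{prop:exist}, it is locally surjective onto the families with fibres in $\cM'$. After sheafification, we get $\cK\cong\cM'$.
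\end{proof}

\section{The moduli space around a tautological bundle}

\subsection{Results for arbitrary stable bundles}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By \eqref{eq:diff}, restriction to $\Delta$ gives a map $u\colon E^-*\Lambda\to\RG(E)\otimes\reg_0$, which defines $\kappa_E$. Under \eqref{eq:Phi}, the map $\Phi(u)$ is the K\"unneth isomorphism followed by restriction to the diagonal. In other words, it is the product
\[
 Rp_*E(-\Xi)\otimes Rp_*\reg(\Xi)\to\RG(E)\otimes\reg_Y\,.
\]
Its composition with $\id\otimes\sigma$ is multiplication by the equation of $\Xi$. Hence, $\St(\kappa_E)\cong E^{[n]}$ by \eqref{eq:taut}.

Both complexes in $\kappa_E$ have $w\le 1\le n-2$. Along $X\times X\to X$, the derived push-forward of $\reg(-\Delta)$ is $\Ho^1(\reg_X)\otimes\reg_X[-1]$. So the K\"unneth formula gives $R\pr_{X*}\reg(-\Xi)\cong\wedge^n\Ho^1(\reg_X)\otimes\reg_X[-n]$. Thus, the group in Definition \ref{def:adm}(iii) is the degree $2$ part of
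\[
 \RG(E)^\vee\otimes\RG(E)\otimes\wedge^n\Ho^1(\reg_X)[-n]\,.
\]
This is zero for $n\ge 4$, and it is $\Ho^1(E)^\vee\otimes\Ho^0(E)\otimes\wedge^3\Ho^1(\reg_X)=0$ for $n=3$. So $\kappa_E$ is admissible. Since $E^{[n]}$ is slope stable by \cite{Kstab}, part (i) follows from Theorem \ref{thm:open}.

For part (ii), note that $\delta$ is finite over $J\setminus\{0\}$. The scheme-theoretic fibre $\delta^{-1}(0)$ is $\Delta$, since the conormal bundle $\omega$ of $\Delta$ is globally generated. If $\Ho^1(E)=0$, then $\Ho^1(E\otimes\omega^j)=0$ for all $j\ge 0$. The theorem on formal functions then gives
\begin{equation}\label{eq:R1}
 R^1\delta_*\bigl((E(-nx_0)\boxtimes\reg_X(nx_0))(-j\Delta)\bigr)=0\quad\text{for all $j\ge 0$.}
\end{equation}
Hence, for $k=0$, the complex $E^-*\Lambda$ is a sheaf and $\cH^0(u)$ is surjective. For $k=1$, the map $\cH^1(u)$ is surjective because $R^2\delta_*=0$.

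So $\kappa_E$ satisfies the following open conditions: $A_1$ is a stable one-dimensional sheaf, $A_1*\Lambda\in\D^{\le k}$, the complex $Q:=A_0[k]$ is a sheaf of length $m$, and $\cH^k(u)$ is surjective. In a family satisfying these conditions, $u$ is the same as a flat quotient $\cH^k(A_1*\Lambda)\twoheadrightarrow Q$. The source, being the top cohomology sheaf, commutes with base change. Therefore, the moduli functor of these Kronecker modules is $\cQ^k_m$, and (ii) follows from (i).
\end{proof}

\subsection{Line bundles of positive degree}

In this subsection, we work under the assumptions of Theorem \ref{thm:components}. For $L\in\Pic^d(X)$, we set
\[
 \cE_j:=\delta_*\bigl((L(-nx_0)\boxtimes\reg_X(nx_0))(-j\Delta)\bigr)\,.
\]
By \eqref{eq:R1}, we have $\cE_0\cong L^-*\Lambda$ and $\cE_j/\cE_{j+1}\cong\Ho^0(L\otimes\omega^j)\otimes\reg_0$. Let $\mathfrak m$ be the ideal sheaf of $0\in J$.

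\begin{lemma}\label{lem:generators}
Let $0\le a\le\frac12(d-5g+5)$, let $B\subset\Ho^0(L)$ be a general subspace of codimension $a$, and let $I\subset\cE_0$ be its preimage. Then $I/\mathfrak mI\cong B$.
\end{lemma}

\begin{proof}
Let $f\colon X\to\IP^1$ be given by a base point free pencil in $|\omega|$, and write $f_*L\cong\bigoplus_{l=1}^{2g-2}\reg(e_l)$. Since $\Ho^1(L\otimes\omega^{-1})=0$, all $e_l$ are non-negative. Hence, the products $\Ho^0(L\otimes\omega^j)\otimes\Ho^0(\omega)\to\Ho^0(L\otimes\omega^{j+1})$ are surjective for $j\ge 0$.

In $\Ho^0(\reg(e))$, consider the monomials $x^ky^{e-k}$ with $k$ even or $k=e$. There are at most $\frac{e+1}2+1$ of them, and they generate $\Ho^0(\reg(e+1))$. So there is a subspace of $\Ho^0(L)$ of dimension at most $\frac m2+2g-2\le m-a$ which generates $\Ho^0(L\otimes\omega)$. It follows that $B\cdot\Ho^0(\omega)=\Ho^0(L\otimes\omega)$ for general $B$.

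The space $\mathfrak m/\mathfrak m^2\cong\Ho^0(\omega)$ acts on $\bigoplus\cE_j/\cE_{j+1}$ by multiplication. Thus, $\cE_j\subset\mathfrak mI+\cE_{j+1}$ for all $j\ge1$. Since $\mathfrak m$ generates the ideal of $\Delta$, we have $\cE_{j+1}=\mathfrak m\cE_j\subset\mathfrak mI$ for $j\gg0$; see \cite[Cor.\ 3.3.2]{EGA}. Descending induction gives $\mathfrak mI=\cE_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:components}]
First, the map $\Pic^d(X)\times J\to\cN$, $(L,b)\mapsto L^-*\reg_b$ is an open embedding; compare \cite[Thm.\ 4.8]{Muk1}. Indeed, it is injective on points and on tangent vectors. By Max Noether's theorem, $\Ho^1(T_X)\to\Ho^1(\reg_X)\otimes T_0J$ is injective, so the normal bundle $N$ of $X$ in $J$ has $\ho^0(N)=g$. Hence, $\dim\Ext^1(L^-,L^-)\le\ho^1(\reg_X)+\ho^0(N)=2g$, which is the dimension of the smooth source.

Let $T_a$ be the irreducible variety of dimension $2g+(m-a)(a+2)$ which parametrises a pair $(L,b)$, a subspace $B\subset\Ho^0(L)$ of codimension $a$, and $m-a$ points $(x_l,y_l)\in X\times X$. For such data, consider
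\begin{equation}\label{eq:quot}
 \cE_0\to\bigl(\Ho^0(L)/B\bigr)\otimes\reg_0\ \oplus\ \bigoplus_{l=1}^{m-a}\reg_{\delta(x_l,y_l)}\,,
\end{equation}
where the last $m-a$ components are the evaluations at the points $(x_l,y_l)$. Let $T_a^\circ\subset T_a$ be the open set where \eqref{eq:quot} is surjective. Translating \eqref{eq:quot} by $b$, we get a morphism $T_a^\circ\to\cQ^0_m$.

Given $L$ and $B$, we can choose points $x_l=y_l$ such that $B\to\bigoplus_lL_{\mid x_l}$ is bijective. Then \eqref{eq:quot} is surjective with kernel $\cE_1$. So the image of $T_a^\circ$ contains $\kappa_L$ for every $L$.

As $X$ is non-hyperelliptic, $\delta$ is a closed embedding over $J\setminus\{0\}$. There, $\cE_0$ is a line bundle on a smooth surface. At a general point of $T_a$, the points $\delta(x_l,y_l)$ are distinct and non-zero. Hence, $T_a^\circ\to\cQ_m^0$ is generically finite. Let us compute the tangent space of the Quot scheme of $\cE_0$ at a general quotient \eqref{eq:quot}. Each point $\delta(x_l,y_l)$ contributes two dimensions. By Lemma \ref{lem:generators}, the origin contributes $\Hom(B,\Ho^0(L)/B)$. So the tangent space of $\cQ_m^0$ has dimension at most
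\[
 2g+2(m-a)+a(m-a)=\dim T_a\,.
\]
Thus, the closure of the image of $T_a^\circ$ is an irreducible component, and $\cQ_m^0$ is smooth at its general point.

By Theorem \ref{thm:open} and the proof of Theorem \ref{thm:local}, an open subset of $\cQ^0_m$ containing all $\kappa_L$ is isomorphic to an open subset of $\cM_Y$. This gives the components $Z_a$. Finally, $(m-a)(a+2)$ is strictly increasing for $a\le\frac m2-1$, and our range is $a\le\frac m2-2g+2$.
\end{proof}

\section{Stable bundles of negative degree}

In this section, $r$, $d$, $m$, and $n$ are as in Theorem \ref{thm:global}. This means that
\[
 \gcd(m,r)=1\quad,\quad m>rg\quad,\quad n\ge 8rm^2\,.
\]
The \emph{Picard bundle} $\cV:=\widehat\Lambda$ has rank $v:=n+1-g\ge\frac n2$ and degree $-g$. The map $\alpha\colon Y\to J$ is the bundle of lines in $\cV$, and $\sigma\colon H^{-1}\to\alpha^*\cV$ is the universal line. By a theorem of Ein and Lazarsfeld \cite{EL}, valid for $n\ge 2g$, the bundle $\cV$ is slope stable with respect to $\Theta$.

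\subsection{Stable Kronecker modules}

Let $Q$ be a sheaf of finite length $\ell(Q)$ on $J$. Then $Q*\Lambda$ is a sheaf which is filtered by $\ell(Q)$ translates of $\Lambda$. For a subquotient $A$ of $Q*\Lambda$, its multiplicity $\rk A$ is the sum of its lengths at the generic points of the translates of $i(X)$. We have $\chi(A(l\Theta))=\chi(A)+lg\rk A$.

\begin{definition}\label{def:stable}
A Kronecker module $(Q,A,u)$ is of \emph{type $(m,r)$} if $Q$ is a sheaf of length $m$, and $u\colon Q*\Lambda\to A$ is a surjection of sheaves with $\rk A=r$ and $\chi(A)=m+nr$. It is \emph{stable} if, for all subsheaves $0\neq Q'\subsetneq Q$, we have
\[
 \frac{\rk u(Q'*\Lambda)}{\ell(Q')}>\frac rm\,.
\]
\end{definition}

Kronecker modules of type $(m,r)$ are admissible, since $w(Q)=0$ and $w(A)=1\le n-3$. In a stable one, $Q$ is supported at a single point. Indeed, translates of $i(X)$ by different points are different curves. So $\rk u(Q'*\Lambda)$ is additive over the decomposition of $Q$ according to its support, and several summands could not all satisfy the strict inequality.

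\begin{lemma}\label{lem:tautstable}
Let $E$ be stable of rank $r$ and degree $d$, and $G=E^\vee\otimes\omega$. The evaluation map of $G$ defines a stable Kronecker module $\kappa=(\Ho^0(G)\otimes\reg_0,G^+,\mathsf{ev})$ of type $(m,r)$ with $\St(\kappa)\otimes H\cong(E^{[n]})^\vee$.
\end{lemma}

\begin{proof}
The bundle $G$ is stable with $\mu(G)>2g-1$. Hence, it is globally generated with $\Ho^1(G)=0$ and $\ho^0(G)=m$, so $\kappa$ is of type $(m,r)$. The formula for $\St(\kappa)$ follows from \eqref{eq:tautdual} and \eqref{eq:Phi}.

For stability, it suffices to show that $\ho^0(G')/\rk G'<m/r$ for all subsheaves $0\ne G'\subset G$ of smaller rank. A semistable bundle of slope $\nu$ satisfies $\ho^0/\rk\le\max\{\nu+1-g,g\}$. For $\nu>2g-2$, this is Riemann--Roch. Otherwise, twist by an effective divisor to move the slope into $(2g-2,2g-1]$. The Harder--Narasimhan factors of $G'$ have $\nu<\mu(G)$, so the maximum is smaller than $\mu(G)+1-g=m/r$.
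\end{proof}

From now on, we fix a stable Kronecker module $\kappa=(Q,A,u)$ of type $(m,r)$.

\begin{lemma}\label{lem:hat}
The transforms $\widehat Q$ and $\widehat A$ are vector bundles of ranks $m$ and $m+nr$, and of degrees $0$ and $-rg$. We have $\mu_{\min}(\widehat A)\ge -g/v$, and $\widehat u\colon\widehat Q\otimes\cV\to\widehat A$ is surjective.
\end{lemma}

\begin{proof}
The transform of a sheaf of finite length is an iterated extension of line bundles in $\Pic^0(J)$. A composition series $Q_\bullet$ of $Q$ induces a filtration $A_j=u(Q_j*\Lambda)$ of $A$, with surjections $\Lambda_j\to A_j/A_{j-1}$ from translates $\Lambda_j$ of $\Lambda$. Exactly $r$ of them are isomorphisms. The targets of the others have finite length, in total $\chi(A)-rv=m+r(g-1)<2m$. So $\widehat A$ is an iterated extension of line bundles in $\Pic^0(J)$ and of $r$ twists of $\cV$ by such line bundles. This gives the assertions on ranks, degrees, and $\mu_{\min}$.

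The sheaf $\ker u$ is filtered by the kernels of the maps $\Lambda_j\to A_j/A_{j-1}$. These are zero, or line bundles of degree greater than $n-2m>2g-2$ on translates of $i(X)$. Hence, $\Ho^1(\ker u\otimes P)=0$ for all $P\in\Pic^0(J)$, and $\widehat u$ is surjective.
\end{proof}

\subsection{A closer look at the fibres of the Abel--Jacobi map}

Fix a point of $J$, corresponding to $P\in\Pic^0(J)$. The fibres of $\widehat Q$, $\cV$, and $\widehat A$ at this point are
\[
 U=\Ho^0(Q\otimes P)\quad,\quad V=\Ho^0(\Lambda\otimes P)\quad,\quad W=\Ho^0(A\otimes P)\,.
\]
The fibre of $\widehat u$ is the map on global sections induced by $u\otimes P\colon(Q\otimes P)*(\Lambda\otimes P)\to A\otimes P$. We write it as a product $U\otimes V\to W$, $q\otimes f\mapsto q\cdot f$.

Stability is a condition on the $\reg_J$-submodules of $U$. The key point of the proof is that it controls all linear subspaces.

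\begin{prop}\label{prop:expand}
For every linear subspace $U'\subset U$, we have
\[
 \dim(U'\cdot V)\ge\Bigl\lceil\frac{r\dim U'}m\Bigr\rceil(v-m)\,.
\]
\end{prop}

\begin{proof}
\emph{Step 1: Differential operators.} After translating $Q\otimes P$ and $A\otimes P$, we may assume that the former is supported at $0$. Choose linear coordinates $t_1,\dots,t_g$ on the universal cover of $J$ such that $z=t_1\circ i$ is a local coordinate of $X$ at $x_0$, and write $t_j\circ i=\gamma_j(z)$. The $t_j$ act on $U$ by commuting nilpotent operators $T_j$. Set $t=t_1$, $T=T_1$, and $\IK=\IC((t))$. Trivialising $\Lambda\otimes P$ at $x_0$, we consider $V$ as a subspace of $\IC[[z]]$.

The completed stalk of $(Q\otimes P)*(\Lambda\otimes P)$ at $0$ is $U\otimes\IC[[z]]$, with $t_j$ acting by $T_j+\gamma_j(z)$. In particular, $z=t-T$. So this stalk is the free $\IC[[t]]$-module generated by $U\otimes 1$, and Taylor's formula gives
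\begin{equation}\label{eq:taylor}
 q\otimes f(z)=\sum_{k=0}^{m-1}\frac{f^{(k)}(t)}{k!}\,(-T)^kq\,.
\end{equation}
Completing $u\otimes P$ at $0$ and inverting $t$, we get a $\IK$-linear surjection $\varphi\colon U\otimes\IK\to\IK^r$. Its kernel is preserved by the operators $t_j=T_j+\gamma_j(t-T)$. If $U'$ is the submodule corresponding to $Q'\subset Q$, then $\dim_\IK\varphi(U'\otimes\IK)=\rk u(Q'*\Lambda)$.

Let $\cD=\IK[\partial]$ be the ring of differential operators, where $\partial=d/dt$. For $q\in U$, consider the column vector
\[
 D_q:=\sum_{k=0}^{m-1}\varphi\bigl((-T)^kq\bigr)\frac{\partial^k}{k!}\in\cD^r\,.
\]
By \eqref{eq:taylor}, the image of $q\cdot f$ under the natural map $W\to\IK^r$ is $D_q(f(t))$. The Ore domain $\cD$ has a skew field of fractions $\IF$. Let $\rho(U')$ be the dimension of the right $\IF$-span of $\{D_q\mid q\in U'\}$.

\emph{Step 2: The function $h(U'):=m\rho(U')-r\dim U'$ is non-negative.} We have
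\[
 h(U'+U'')+h(U'\cap U'')\le h(U')+h(U'')\,.
\]
Hence, there is a unique largest subspace $U_0$ at which $h$ takes its minimum. We show that $U_0$ is a submodule.

For $\lambda\in\IC$, the automorphism $\partial\mapsto\partial+\lambda$ of $\cD$ extends to $\IF$, and it sends $D_q$ to $D_{e^{-\lambda T}q}$. So $h$ is invariant under $e^{\lambda T}$. By uniqueness, $U_0$ is preserved by all $e^{\lambda T}$, hence by $T$.

Since $\varphi(q)=\sum_kD_{T^kq}\,\partial^k/k!$, for a $T$-invariant subspace $U'$ the vectors $D_q$ and the vectors $\varphi(q)$, with $q\in U'$, have the same right $\IF$-span. Thus,
\begin{equation}\label{eq:rho}
 \rho(U')=\dim_\IK\varphi(U'\otimes\IK)\quad\text{if $T(U')\subset U'$.}
\end{equation}
Now consider the nilpotent $\IK$-linear operators
\[
 \nu_j:=t_j-\gamma_j(t)=T_j+\bigl(\gamma_j(t-T)-\gamma_j(t)\bigr)
\]
on $U\otimes\IK$. They preserve $\ker\varphi$. The term in brackets lies in $T\,\IK[T]$, so it preserves $U_0\otimes\IK$ and commutes with $T_j$. Hence, $e^{\lambda\nu_j}(U_0\otimes\IK)=(e^{\lambda T_j}U_0)\otimes\IK$. As $e^{\lambda T_j}U_0$ is again $T$-invariant, \eqref{eq:rho} gives $h(e^{\lambda T_j}U_0)=h(U_0)$. By uniqueness, $U_0$ is preserved by every $T_j$. So it is a submodule, and $h(U_0)\ge 0$ by \eqref{eq:rho} and stability.

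\emph{Step 3: Counting solutions.} Set $\rho=\rho(U')$, and choose $q_1,\dots,q_\rho\in U'$ such that the matrix $(D_{q_1},\dots,D_{q_\rho})$ has right column rank $\rho$. Its left row rank is then also $\rho$. So $\rho$ of its rows freely generate a left $\cD$-submodule $N\subset\cD^\rho$. These rows have order less than $m$. Hence, for $l\gg0$, the intersection of $N$ with the $\IK$-vector space of vectors of order $\le l$ has codimension at most $\rho m$ in the latter. This shows $\dim_\IK\cD^\rho/N\le\rho m$.

The solutions $(f_1,\dots,f_\rho)\in\IK^\rho$ of $\sum_jD_{q_j}(f_j)=0$ embed into $\Hom_\cD(\cD^\rho/N,\IK)$. This is the solution space of a first order linear system of size at most $\rho m$, so its dimension over $\IC$ is at most $\rho m$. Therefore, the image of $q_1\cdot V+\dots+q_\rho\cdot V$ in $\IK^r$ has dimension at least $\rho(v-m)$. By Step 2, $\rho\ge\lceil r\dim U'/m\rceil$.
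\end{proof}

On the fibre $\IP(V)$ of $\alpha$, the map defining $\St(\kappa)$ is the map $U\otimes\reg(-1)\to W\otimes\reg$ given by the product.

\begin{lemma}\label{lem:fibre}
Let $R\subset W\otimes\reg_{\IP(V)}$ be a saturated subsheaf containing the image of $U\otimes\reg(-1)$. Let the quotient have rank $k>0$ and degree $\beta$. Then $\beta\ge 1$. If $\beta<m$, then
\[
 k<n\Bigl\lfloor\frac{r\beta}m\Bigr\rfloor+4rm\,.
\]
\end{lemma}

\begin{proof}
Fix a general $f\in V$, and let $R_f\subset W$ be the fibre of $R$ at $[f]$. For $f'\in V$, define
\[
 \psi_{f'}\colon U\to W/R_f\quad,\quad q\mapsto q\cdot f'\,.
\]
Since $R$ is a subbundle outside of codimension two, it is a subbundle along the line spanned by $f$ and a general $f'$. On this line, $R\cong\bigoplus\reg(-a_j)$ with $a_j\ge0$ and $\sum a_j=\beta$. The trivial summands form a constant subspace $W_0\subset R_f$. The map $U\otimes\reg(-1)\to\bigoplus_{a_j>0}\reg(-a_j)$ is given by at most $\beta$ linear forms on $U$. For $q$ in their common kernel, we have $q\cdot f'\in W_0$. So $\psi_{f'}$ has rank at most $\beta$ for general $f'$, hence for all $f'$. If $\beta=0$, this contradicts the surjectivity of $\widehat u$.

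Now we use a standard argument for spaces of matrices of bounded rank; compare \cite{Fla}. Choose $f'$ such that $\psi_{f'}$ has the largest occurring rank, and set $U'=\ker\psi_{f'}$. Then $\psi_{f''}(U')\subset\im\psi_{f'}$ for all $f''$, since otherwise $\psi_{f'}+\eps\psi_{f''}$ would have larger rank for general $\eps$. Hence,
\[
 \dim U'\ge m-\beta\quad,\quad\dim(U'\cdot V)\le\dim R_f+\beta=m+nr-k+\beta\,.
\]
Let $\beta<m$, and set $r''=\lfloor r\beta/m\rfloor$. By Proposition \ref{prop:expand}, we have $\dim(U'\cdot V)\ge(r-r'')(n-m-g+1)$. Together, this gives
\[
 k\le nr''+m+\beta+r(m+g-1)<nr''+4rm\,.\qedhere
\]
\end{proof}

\subsection{Stability of the Steiner sheaves}

\begin{theorem}\label{thm:stability}
For every stable Kronecker module $\kappa$ of type $(m,r)$, the complex $F=\St(\kappa)$ is a slope stable torsion free sheaf of rank $nr$ and degree $m-rg$.
\end{theorem}

\begin{proof}
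On an arbitrary fibre $\IP(V)$, let $R$ be the saturation of the image of $U\otimes\reg(-1)$, and let $m'\le m$ be its rank. In the notation of Lemma \ref{lem:fibre}, we have $k\ge nr$. Also, $\beta\le m'$, since $R$ contains $\reg(-1)^{\oplus m'}$. If $\beta<m$, the lemma gives $k<n(r-1)+4rm<nr$, a contradiction. So $\beta=m'=m$, and $U\otimes\reg(-1)\to R$ is an isomorphism outside of codimension two.

It follows that $\Phi(Q)\otimes H^{-1}\to\Phi(A)$ is injective and drops rank only in codimension at least two. Its cokernel $F$ has homological dimension at most one and is locally free in codimension one, so it is torsion free. Its rank and degree are given by Lemma \ref{lem:hat}. In particular,
\[
 \mu(F)=\frac m{nr}-\frac gn>0\,.
\]

Let $F''$ be a torsion free quotient of $F$ of rank $0<k<nr$. We have to show that $\deg F''>k\mu(F)$. Write $\det F''\cong H^\beta\otimes\alpha^*\Gamma$ with $\Gamma\in\Pic(J)$. On a general fibre of $\alpha$, Lemma \ref{lem:fibre} applies to the kernel of $\Phi(A)\to F''$, with the same numbers $k$ and $\beta$.

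Pushing the non-zero map $\wedge^k\alpha^*\widehat A\to\det F''$ forward to $J$, we get a non-zero map $\wedge^k\widehat A\otimes\Sym^\beta\cV\to\Gamma$. In characteristic zero, $\mu_{\min}$ is additive on tensor products; see \cite[Thm.\ 3.1.4]{HL}. So Lemma \ref{lem:hat} gives $\deg\Gamma\ge-(k+\beta)g/v$. Set $\beta'=\min\{\beta,m\}$. As $g<v$, we get $\deg F''\ge\beta'-(k+\beta')g/v$. Furthermore,
\[
 \frac{(k+\beta')g}v-\frac{kg}n=\frac gv\Bigl(\beta'+\frac{k(g-1)}n\Bigr)<\frac{2mg}v<\frac{4m^2}n\le\frac1{2r}\,.
\]
In summary,
\begin{equation}\label{eq:deg}
 \deg F''>\beta'-\frac{kg}n-\frac1{2r}\,.
\end{equation}

If $\beta\ge m$, then \eqref{eq:deg} gives $\deg F''>m-rg-\frac12$. As degrees are integers, $\deg F''\ge\deg F>k\mu(F)$.

If $1\le\beta<m$, then $m$ does not divide $r\beta$, so $m\lfloor r\beta/m\rfloor\le r\beta-1$. Lemma \ref{lem:fibre} yields
\[
 \frac{km}{nr}<\beta-\frac1r+\frac{4m^2}n\le\beta-\frac1{2r}\,.
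\]
Together with \eqref{eq:deg}, this gives $\deg F''>k\mu(F)$.
\end{proof}

\subsection{The connected component}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $\cK(m,r)$ be the moduli functor of stable Kronecker modules of type $(m,r)$. We first interpret stability by geometric invariant theory, combining the construction of King \cite{King} with that of \cite[Sect.\ 4.4]{HL}.

For an affine open subset $\Omega\subset J$, let $\Rep$ be the affine scheme of $\reg(\Omega)$-module structures $Q$ on $\IC^m$. Let $Z\to\Rep$ be the projective scheme which parametrises the quotients $A$ of $Q*\Lambda$ with Hilbert polynomial $m+nr+lgr$. The group $\SL_m$ acts on $Z$. For $l\gg0$, the line bundle $\det\Ho^0(A(l\Theta))$ is linearised and ample. By the relative Hilbert--Mumford criterion \cite{GHH}, a point of $Z$ is stable (semistable) if and only if its weight is positive (non-negative) for every non-trivial one-parameter subgroup under which its image in $\Rep$ has a limit. Such a limit exists if and only if the weight filtration of $\IC^m$ consists of submodules $Q'$. As in \cite[Lem.\ 4.4.3--4.4.5]{HL}, the weight is then a positive linear combination of the numbers
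\[
 m\,\chi\bigl(u(Q'*\Lambda)(l\Theta)\bigr)-\ell(Q')\,\chi(A(l\Theta))
\]
for the steps $0\neq Q'\subsetneq Q$ of the filtration. The coefficient of $l$ is $g\bigl(m\rk u(Q'*\Lambda)-r\ell(Q')\bigr)$, which is non-zero since $\gcd(m,r)=1$. The sheaves $u(Q'*\Lambda)$ form a bounded family. Hence, for $l\gg0$, the semistable and the stable locus of $Z$ are both equal to the locus $Z^s$ of stable Kronecker modules. In particular, $Z^s$ is open, and the quotient $Z^s/\SL_m$ is projective over $\Rep/\!\!/\SL_m$.

Every family of type $(m,r)$ is locally pulled back from some $Z$, so stability is an open condition. By Theorem \ref{thm:stability}, $\cK(m,r)$ is an open subfunctor of $\cK$. By Theorem \ref{thm:open}, it is an open subscheme of $\oM_Y$.

Let $\xi$ be a point in its closure. There is a smooth curve $S$, a point $s\in S$, and a morphism $S\to\oM_Y$ which sends $s$ to $\xi$ and $S\setminus\{s\}$ into $\cK(m,r)$. After passing to a finite cover and shrinking, the restriction to $S\setminus\{s\}$ is given by a family $(Q,A,u)$. We extend $Q$ to a flat family over $S$ by taking any coherent extension modulo its $S$-torsion. After shrinking $S$ again, this family is supported in an affine open subset $\Omega\subset J$, and its push-forward to $S$ is free. We get compatible morphisms $S\to\Rep$ and $S\setminus\{s\}\to Z^s$. Since $Z^s/\SL_m$ is proper over $\Rep/\!\!/\SL_m$, the morphism $S\setminus\{s\}\to Z^s/\SL_m$ extends to $S$. The classifying morphism $Z^s\to\cK(m,r)$ is invariant, so it factors through the quotient. As $\oM_Y$ is separated, we conclude that $\xi\in\cK(m,r)$.

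So $\cK(m,r)$ is open and closed in $\oM_Y$. By the filtrations in the proof of Lemma \ref{lem:hat}, all of its sheaves have the same Hilbert polynomial, so it is projective. Tensoring by $H$ is an automorphism of $\oM_Y$, and the last assertion is Lemma \ref{lem:tautstable}.
\end{proof}

\section{The case $n=2$}

In this section, $Y=X^{(2)}$. We have $\Omega_Y\cong\omega^{[2]}$ and $\det L^{[2]}\cong\omega_Y\otimes(L\otimes\omega^{-1})^{(2)}$. For $\deg L=d$, the bundle $L^{[2]}$ has degree $d-1$ and discriminant $4c_2-c_1^2=d^2+g-1$; see \cite{Kdisc}. In particular, $\deg\omega_Y=2g-3$.

\'Etale locally, $\cM_Y$ is the product of $\Pic^0(Y)$ and the moduli space with fixed determinant. The latter is smooth at $F$ if the trace free part $\Ext^2_0(F,F)\cong\Hom_0(F,F\otimes\omega_Y)^\vee$ vanishes. In general, the dimension of its tangent space exceeds the expected dimension by $\dim\Ext^2_0(F,F)$; see \cite[Sect.\ 4.5]{HL}.

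\begin{proof}[Proof of Theorem \ref{thm:n2}]
Let $g=2$ and let $d$ be odd. Then $Y$ is the blow-up of $J$ in a point, so $\Ho^0(\omega_Y^2)$ is spanned by the square of a section $s$ of $\omega_Y$. Every bundle $F$ in our component has integral slope. Suppose that $0\neq\varphi\in\Hom_0(F,F\otimes\omega_Y)$. Then $\det(\varphi-\lambda s)=\det\varphi+\lambda^2s^2$ vanishes for some $\lambda\in\IC$. As $\varphi$ is trace free, $\varphi-\lambda s\neq 0$, so its image $I$ has rank one. Stability of $F$ and $F\otimes\omega_Y$ gives $\mu(F)<\deg I<\mu(F)+1$, which is impossible. Hence, the component is smooth.

In all other cases, let $\eps\in\{0,1\}$ have the parity of $d$. Then $M:=\omega_Y\otimes H^{-\eps}$ has degree $2g-3-\eps>0$. The line bundle $L\otimes\omega^{-1}(\eps x_0)$ has even degree, so it is a square. Hence, $\det L^{[2]}\cong M\otimes B^2$ for some $B\in\Pic(Y)$. Set $c=c_2(L^{[2]}\otimes B^{-1})$. We have $4c-c_1(M)^2=d^2+g-1$, so $c$ is large.

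Let $Z\subset Y$ consist of $c$ general points. No non-zero section of $M\otimes\omega_Y$ vanishes at $c-1$ of them. So, by the Cayley--Bacharach criterion \cite[Thm.\ 5.1.1]{HL}, there is a locally free extension
\[
 0\to\reg_Y\to F\to M\otimes\mathcal I_Z\to 0\,.
\]
A line bundle contained in $F$ of degree at least $\frac12\deg M>0$ maps non-trivially to $M\otimes\mathcal I_Z$. This gives a curve of degree at most $\frac12\deg M$ through $Z$. Curves of bounded degree form a bounded family, so there is no such curve for $c\gg0$. Hence, $F$ is slope stable. The composition
\[
 F\to M\otimes\mathcal I_Z\hookrightarrow\omega_Y\to F\otimes\omega_Y
\]
is non-zero and nilpotent. Thus, $\Ext^2_0(F,F)\neq0$.

The bundles $F\otimes B$ and $L^{[2]}$ have the same determinant and the same second Chern class. By O'Grady \cite{OG}, the moduli space of semistable sheaves on a polarised surface with fixed rank, determinant, and second Chern class is irreducible of the expected dimension if the discriminant is large. So, for $|d|\gg0$, the point $[F\otimes B]$ lies in the same connected component as $[L^{[2]}]$, and it is singular.
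\end{proof}

\end{document}
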